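\documentclass[11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\CP{\mathbb{C}P}
\def\a{\alpha}
\def\eps{\varepsilon}
\def\om{\omega}
\def\Hilb{\mathrm{Hilb}}
\def\TT{\mathcal T}

\begin{document}

\title[Exact Lagrangians in Higgs branches]{Exact Lagrangians in Higgs branches\\ realise all homotopy types up to $\CP^\infty$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Closed exact Lagrangians in ALE spaces are spheres, and those in the cotangent bundle of a flag variety are homotopy equivalent to the flag variety. We show that no such classification exists for Higgs branches in general. For every finite connected complex $K$ and every $d$, we construct a closed exact Lagrangian in a quiver variety with a $d$-connected map to $K\times(\CP^\infty)^r$. A conjecture of Ritter and \v{Z}ivanovi\'c predicts that the second factor cannot be omitted. In particular, every finitely presented group is the fundamental group of a closed exact Lagrangian in a power of the $A_4$ surface, and in the Hilbert scheme of four points on an $A_k$ surface. The Lagrangians are explicit. They are matching cycles in which the matching path is replaced by a Lagrangian with corners, of arbitrary homotopy type.
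\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Overview of the results}

\subsection{Motivation}
A \textbf{Higgs branch} is a smooth hyperk\"ahler quotient $Y$ of a flat quaternionic vector space by a compact group. We take the complex moment map to be zero, and all our examples are Conical Symplectic Resolutions (CSRs). The holomorphic symplectic form $\om_\C=\om_J+\sqrt{-1}\,\om_K$ is exact, so a basic question is:
\begin{center}
\emph{Which closed manifolds are exact Lagrangians in $(Y,\om_J)$?}
\end{center}

The existing results suggest that there should be few of them. Ritter \cite{R10} proved that in an ALE space they are all spheres. In the cotangent bundle of a flag variety they are homotopy equivalent to the zero section, by Abouzaid and Kragh \cite{Ab12,Kr13}. The standard examples in other CSRs are the smooth components of the core, such as the minimal Lagrangians of \v{Z}ivanovi\'c \cite{Z22}. These are projective varieties, and in a hypertoric variety they are toric \cite{BD00,HS02}. We are not aware of an earlier closed exact Lagrangian in a CSR which fails to be simply connected.

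Ritter and \v{Z}ivanovi\'c \cite[Sec.\,1.3]{RZ23} proposed a general obstruction, motivated by their Floer theory for $\C^*$-actions. They conjecture that a twisted symplectic cohomology of $(Y,\om_J)$ vanishes, which would force every closed exact Lagrangian $L$ to satisfy
\begin{equation}\label{eq:obstruction}
H^2(L;\R)\neq 0\qquad\text{and}\qquad \pi_2(L)\text{ is infinite.}
\end{equation}
For surfaces, \eqref{eq:obstruction} singles out the sphere. In higher dimensions it only asks for a contribution to $\pi_2$ and $H^2$, of the kind that a factor $\CP^\infty=K(\Z,2)$ supplies. Our main result is that, once such factors are allowed, every homotopy type occurs in any prescribed range of dimensions.

\begin{thm}\label{thm:main}
Let $K$ be a finite connected CW complex and let $d\geq 1$. There are a Higgs branch $Y$, a closed connected exact Lagrangian submanifold $L\subset (Y,\om_J)$, an integer $r$, and a $d$-connected\footnote{That is, bijective on $\pi_s$ for $s<d$ and surjective on $\pi_d$.} map
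\begin{equation}\label{eq:main}
L\longrightarrow K\times(\CP^\infty)^r.
\end{equation}
The component $L\to K$ is an isomorphism on $\pi_1$ and has a right homotopy inverse. The Lagrangian $L$ is spin and has vanishing Maslov class.
\end{thm}

\subsection{The powers of a single quiver variety suffice}
For $k,m\geq 1$, let $M_{k,m}$ be the quiver variety of the cycle with $k+1$ vertices, with every edge repeated $m$ times and dimension vector $(1,\ldots,1)$. It is a hypertoric CSR of complex dimension $2m(k+1)-2k$, and we define it explicitly in Section~\ref{sec:Higgs}. In particular $M_{k,1}$ is the \textbf{$A_k$ surface}, the minimal resolution of $\C^2/(\Z/(k+1))$, and $M_{1,m}=T^*\CP^{2m-1}$.

\begin{thm}\label{thm:precise}
There are integers $n_0,k_0$ depending only on $K$ such that, for all $m\geq 1$, Theorem~\ref{thm:main} holds with
$$
Y=(M_{k,m})^n,\qquad d=2m-1,\qquad r=nk,
$$
in each of the following two cases:
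\begin{enumerate}
\item $k\geq 4$ and $n\geq n_0$;
\item $k\geq k_0$ and $n\geq \max(1,2\dim K)$.
\end{enumerate}
\end{thm}

\begin{rmk}[Rigidity for $k=1$]
The variety $(M_{1,m})^n$ is a cotangent bundle, so by \cite{Ab12,Kr13} its closed exact Lagrangians are all homotopy equivalent to $(\CP^{2m-1})^n$. This is \eqref{eq:main} with $K$ a point. Thus, within one family of Higgs branches, $k=1$ allows only the trivial $K$, whereas $k=4$ allows all $K$.
\end{rmk}

\begin{ex}[Non-K\"ahler Lagrangians]
As $K$ is a homotopy retract of $L$, the ring $H^*(K;\Z)$ is a retract of $H^*(L;\Z)$, compatibly with Steenrod operations and Massey products. So exact Lagrangians in quiver varieties can have cohomology in odd degrees, can contain any finite abelian group as torsion in their cohomology, and need not be formal. None of this happens for a toric core component. Every closed connected manifold is a homotopy retract of an exact Lagrangian in a quiver variety.
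\end{ex}

\subsection{Every finitely presented group occurs}
The ambient space need not be a product. The Hilbert scheme $\Hilb^n(M_{k,1})$, with its standard holomorphic symplectic form \cite{Be83}, is again a quiver variety \cite{Ku07}.

\begin{cor}\label{cor:groups}
Every finitely presented group is the fundamental group of a closed exact spin Lagrangian of Maslov class zero in each of the following CSRs:
\begin{enumerate}
\item the $n$-th power of the $A_4$ surface, for all large $n$;
\item the fourth power of the $A_k$ surface, for all large $k$;
\item the Hilbert scheme of four points on the $A_k$ surface, for all large $k$.
\end{enumerate}
\end{cor}

In (2) and (3) the Lagrangians have dimension $8$. Free groups already occur in dimension $4$, the first dimension beyond Ritter's theorem (Section~\ref{sec:example}).

The construction takes place arbitrarily close to the core, so it can be moved to other manifolds. An \textbf{$A_4$-chain} consists of four Lagrangian $2$-spheres, where consecutive spheres meet transversely in one point and the other pairs are disjoint.

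\begin{cor}\label{cor:closed}
Let $X$ be a symplectic $4$-manifold containing an $A_4$-chain, and let $G$ be a finitely presented group. For all large $n$ there is a closed spin Lagrangian $L\subset X^n$ with $\pi_1(L)\cong G$, in which every loop bounds a disc in $X^n$ of zero area and zero Maslov index.
\end{cor}

Thus $L$ is monotone if $X$ is the monotone del Pezzo surface of degree five, and $L$ has Maslov class zero if $X$ is a quartic K3 surface.

\subsection{Matching cycles over Lagrangians with corners}
The spheres in an $A_k$ surface are matching cycles: they lie over arcs in $\C$ which join two of $k+1$ marked points and avoid the others \cite{KS02}. In a product of $n$ such surfaces, the marked points become a grid of complex hyperplanes in $\C^n$. The analogue of an arc is a compact Lagrangian $P\subset\C^n$ with corners, whose facets lie in these hyperplanes and whose interior avoids them. A product of arcs is a cube, and gives a product of spheres.

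To obtain other homotopy types, one would like to take for $P$ a union of cubes in $\R^n$. There are two obstacles. Such a region has concave corners, over which the matching cycle is singular. Also, the hyperplane containing one facet runs through the interior elsewhere. We remove both obstacles with one explicit local model (Lemma~\ref{lm:model}), which bends the boundary of the complement of an orthant into the cotangent directions. Copies of this model can be superposed, so that boxes can be deleted from $\R^n$ in any generic pattern (Proposition~\ref{prop:P}). Complements of boxes realise all finite homotopy types (Section~\ref{sec:boxes}). Finally, increasing the multiplicity $m$ makes the fibres of $L\to P$ approximate $(\CP^\infty)^r$.

\begin{rmk}[Comparison with the literature]
Several ingredients have precedents. The relation between the symplectic topology of a hypertoric variety and its complex hyperplane arrangement is studied in \cite{LS23,LLLM24}; see also \cite{CGH24}. The Lagrangian $P$ is modelled on the standard Lagrangian of an open set, due to Nadler--Zaslow \cite{NZ09}, and it has cylindrical ends in each coordinate like a Lagrangian cobordism \cite{BC13}. The local model is a variant of Polterovich surgery \cite{Po91}, for two Lagrangians which overlap in an orthant. Topologically, passing from $P$ to $L$ is a version of the Davis--Januszkiewicz construction \cite{DJ91}. The reduction to $k=4$ adapts the copying of variables used for satisfiability problems \cite{To84}.
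\end{rmk}

\subsection{What is not proved}
Our results concern existence, and we do not prove the vanishing conjecture of \cite{RZ23}. Nor do we prove that \eqref{eq:obstruction} is sufficient: the number $r$ in \eqref{eq:main} grows with the complexity of $K$, and we do not know whether it can be bounded. We also leave open the cases $k=2,3$ of Theorem~\ref{thm:precise}(1), and whether all finitely presented groups occur for Lagrangians of dimension $4$ or $6$.

\section{Example: a product of two $A_3$ surfaces}\label{sec:example}

We illustrate the construction in the smallest new case. Nothing later depends on this section. Consider the square annulus
$$
U=(0,15)^2\setminus[5,10]^2\subset\R^2,
$$
viewed inside the zero section of $T^*\R^2=\C^2$. In each copy of $\C$ mark four points, one vertically above or below each of $0,5,10,15$.

Along each of the eight sides of $U$, attach a strip which leaves $\R^2$ in the conormal direction and ends on the complex line determined by the corresponding marked point. At each of the eight vertices, join the two adjacent strips by a square lying in the cotangent fibre. After smoothing, this is a Lagrangian annulus $P\subset\C^2$. It has eight corners, one at the far vertex of each square, and all eight are convex, although four vertices of $U$ were concave. The marked points are not real, so the interior of $P$ avoids the eight complex lines.

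The matching cycle $L\subset M_{3,1}\times M_{3,1}$ has a $2$-torus over each interior point of $P$, a circle over each point of an edge, and a point over each corner. So $L$ is a closed spin $4$-manifold with
$$
\pi_1(L)\cong\Z,\qquad \chi(L)=8,\qquad b_2(L)=8.
$$
Since $b_1(L)$ is odd, $L$ is not homotopy equivalent to a K\"ahler manifold. Deleting $g$ disjoint rectangles in general position gives instead an exact Lagrangian in $(M_{2g+1,1})^2$ with free fundamental group of rank $g$, with $\chi=4g+4$ and $b_2=6g+2$.

\section{Box complements: definition and properties}\label{sec:boxes}

\subsection{Literals, clauses and generic formulas}

\begin{de}
A \textbf{literal} on $\R^n$ is a function $\ell=\eps\,(x_i-a)$ with $\eps=\pm1$. We call $i$ its \textbf{coordinate} and $a$ its \textbf{threshold}. A \textbf{formula} $\Phi$ is a finite family of literals $(\ell_\a)_{\a\in A}$, with a partition of $A$ into non-empty subsets called \textbf{clauses}. It defines the open set
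$$
U(\Phi)=\{x\in\R^n:\text{ every clause contains some }\a\text{ with }\ell_\a(x)>0\}.
$$
We call $\Phi$ \textbf{bounded} if $U(\Phi)$ is bounded and non-empty, and \textbf{generic} if distinct $\a\in A$ with the same coordinate have distinct thresholds. The \textbf{width} of $\Phi$ is the largest number of $\a\in A$ with the same coordinate.
\end{de}

Each clause deletes from $\R^n$ a closed, possibly unbounded, box with sides parallel to the axes.

\begin{lm}\label{lm:generic}
Let $\Phi'$ be obtained from $\Phi$ by replacing each $\ell_\a$ by $\ell_\a-\delta_\a$. If all $\delta_\a>0$ are small enough, then the inclusion $U(\Phi')\subset U(\Phi)$ is a homotopy equivalence. In particular, any formula can be made generic without changing the homotopy type.
\end{lm}

\begin{proof}
Pick $\rho>0$ such that distinct thresholds differ by more than $2\rho$, and assume $\delta_\a<\rho$. Let $g:\R\to\R$ be a smooth function which has the sign of $t-a$ on $(a-\rho,a+\rho)$ for each threshold $a$, and which vanishes elsewhere. The flow of $\sum g(x_i)\partial_{x_i}$ preserves the set $\{\ell_\a\geq\rho\}$, and on $\{0<\ell_\a<\rho\}$ it increases $\ell_\a$ with limit $\rho$. So the forward flow preserves both $U(\Phi)$ and $U(\Phi')$, and eventually carries any compact subset of the former into the latter. Thus the inclusion is a weak homotopy equivalence between open subsets of $\R^n$.
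\end{proof}

\subsection{Box complements realise all finite homotopy types}

\begin{prop}\label{prop:digitise}
Every non-empty compact polyhedron $K\subset\R^n$ is homotopy equivalent to $U(\Phi)$ for some bounded generic formula $\Phi$ on $\R^n$.
\end{prop}

\begin{proof}
Take a smooth regular neighbourhood of $K$ \cite{Hi62}. Write it as $\{f\leq0\}$, where $f:\R^n\to\R$ is smooth, tends to $+\infty$ at infinity, and has no critical point in $C=f^{-1}[-1,1]$. Then $\{f\leq-1\}\simeq K$. Choose $c>0$ with $\max_i|\partial_if|>c$ on $C$. Let $\beta:\R\to\R$ be smooth and odd, zero on $[-c,c]$ and positive on $(c,\infty)$. The vector field $v=\sum\beta(\partial_if)\,\partial_{x_i}$ satisfies $df(v)>0$ on $C$.

Choose $h>0$ so small that, on moving a distance at most $3h\sqrt n$ from a point of $\{f\leq1\}$, the function $f$ changes by less than $1$ and each $\partial_if$ changes by less than $c$. Tile $\R^n$ by closed cubes of side $h$. Let $E$ be the union of the cubes at whose centre $f$ is positive, and let $U=\R^n\setminus E$. Then $\{f\leq-1\}\subset U\subset\{f<1\}$.

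We claim that a flowline of $v$ in $C$ cannot leave $E$. Let $x\in C$ lie in a cube $Q\subset E$. Put $I=\{i:|\partial_if(x)|\geq c\}$, and for $i\in I$ let $\eps_i$ be the sign of $\partial_if(x)$. Near $x$ we have $v_i=0$ for $i\notin I$, and $\eps_iv_i\geq0$ for $i\in I$. So for a short positive time the flowline through $x$ stays in the union of the cubes
$$
\textstyle Q+h\sum_{i\in I'}\eps_ie_i,\qquad I'\subset I.
$$
On these cubes $\eps_i\partial_if>0$ for $i\in I$. Hence $f$ is at least as large at their centres as at the centre of $Q$, and so they lie in $E$. As $E$ is closed, the claim follows.

Therefore the flow of $-v$ deformation retracts $U$ onto $\{f\leq -1\}$. The bounded set $U$ is the complement of finitely many closed cubes and $2n$ closed half-spaces, so it is defined by a formula. Now apply Lemma~\ref{lm:generic}.
\end{proof}

\subsection{Reduction to width five}

\begin{prop}\label{prop:five}
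For every bounded generic formula $\Phi$ there is a bounded generic formula $\Phi^\sharp$ of width at most $5$, in more variables, with $U(\Phi^\sharp)\simeq U(\Phi)$.
\end{prop}

\begin{proof}
Introduce one variable $t_\a$ for each literal $\ell_\a=\eps_\a(x_i-a_\a)$. Write $\a\prec\beta$ if $\a,\beta$ have the same coordinate and $a_\beta$ is the next threshold after $a_\a$ for that coordinate. The formula $\Phi^\sharp$ on $\R^A$ has three kinds of clauses:
\begin{enumerate}
\item the clauses of $\Phi$, with $\ell_\a$ replaced by $\eps_\a t_\a$;
\item the clause ``$t_\a>1$ or $t_\beta<-1$'', whenever $\a\prec\beta$;
\item the two clauses ``$t_\a>-3$'' and ``$t_\a<3$'', for each $\a$.
\end{enumerate}
The thresholds of $t_\a$ are distinct elements of $\{-3,-1,0,1,3\}$, so $\Phi^\sharp$ is generic of width at most $5$. Let
$$
\Pi=\{t\in[-2,2]^A:\ t_\a=2\text{ or }t_\beta=-2\text{ whenever }\a\prec\beta\}.
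$$
Apply to each variable the linear homotopy from the identity to $t\mapsto\max(-2,\min(2t,2))$. It preserves each of the conditions
$$
t>0,\quad t<0,\quad t>1,\quad t<-1,\quad |t|<3,\quad |t|\leq 2,\quad t=2,\quad t=-2.
$$
So it preserves $U(\Phi^\sharp)$ and $\Pi$, and it ends by mapping $U(\Phi^\sharp)$ into $\Pi$. Hence $U(\Phi^\sharp)\simeq U(\Phi^\sharp)\cap\Pi$.

The set $\Pi$ is a product of $n$ polygonal arcs. The $i$-th arc consists of the points $(2,\ldots,2,t,-2,\ldots,-2)$, with the variables of coordinate $i$ listed by increasing threshold. Parametrise it by $x_i\in[\min a_\a-1,\max a_\a+1]$, so that $t_\a$ has the sign of $x_i-a_\a$. The product of these intervals contains $U(\Phi)$, because $U(\Phi)$ is bounded. Clauses (2) and (3) hold on all of $\Pi$, so the parametrisation identifies $U(\Phi^\sharp)\cap\Pi$ with $U(\Phi)$.
\end{proof}

\section{Lagrangians with corners}

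\subsection{The Lagrangian of a clause}
Fix a smooth function $\chi:\R\to\R$ with\footnote{Let $\chi''$ be a smooth step from $0$ to $1$ on $[-1,1]$ with $\chi''(s)+\chi''(-s)=1$.}
$$
\chi=0\text{ on }(-\infty,-1],\qquad 0<\chi''\leq1\text{ on }(-1,\infty),\qquad \chi'(s)=s\text{ for }s\geq1.
$$
The function $s-\chi'(s)$ is non-decreasing, so
\begin{equation}\label{eq:chi}
-1\leq s-\chi'(s)\leq0\qquad\text{for }s\geq-1.
\end{equation}
Put $\delta=\chi(0)>0$. Fix a smooth, properly embedded, U-shaped curve $\Gamma\subset\R^2$, made of the two rays $[\delta,\infty)\times\{0,1\}$ and an arc $\Gamma_0$ from $(\delta,0)$ to $(\delta,1)$ whose interior lies in $(0,\delta)\times[0,1]$.

\begin{de}
For $s\in\R^r$ let $F(s)=\sum_\a\chi(s_\a)$. Define $Q_r\subset T^*\R^r$ to be the set of points $(\ell,y)$ with
\begin{equation}\label{eq:Q}
y_\a=\lambda\,\chi'(s_\a),\qquad \ell_\a=s_\a-y_\a,\qquad\text{where }(F(s),\lambda)\in\Gamma.
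\end{equation}
In particular $Q_0=\emptyset$. Let $Q_r^\square=Q_r\cap\{|\ell_\a|<2\text{ and }y_\a\leq3\text{ for all }\a\}$.
\end{de}

For $\lambda=0$ the formula \eqref{eq:Q} describes the zero section. For $\lambda=1$ it describes the $r$-th power of the L-shaped curve $\gamma=\{(s-\chi'(s),\chi'(s)):s\in\R\}$. These two Lagrangians overlap in the orthant $\{F=0\}$, and $Q_r$ is obtained by deleting a neighbourhood of the overlap from both and joining what remains.

\begin{lm}\label{lm:model}
For $r\geq1$, the set $Q_r$ is a properly embedded Lagrangian submanifold with the following properties.
\begin{enumerate}
\item $y_\a\geq0$ on $Q_r$, and $y_\a>0$ implies $-1\leq\ell_\a\leq0$.
\item Over $\{\ell_\a<-1\}$, it is the product of $Q_{r-1}$ with the zero section in the variable $\ell_\a$.
\item Over $\{\max_\a\ell_\a>0\}$, it is the zero section.
\item In $\{y_\a>1\}$, it is the product of the ray $\{\ell_\a=0,\ y_\a>1\}$ with $\gamma^{r-1}$.
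\item $Q_r^\square$ is contractible.
\end{enumerate}
\end{lm}

\begin{proof}
Since $dF\neq0$ wherever $F>0$, the pairs $(s,\lambda)$ with $(F(s),\lambda)\in\Gamma$ form a properly embedded $r$-dimensional submanifold of $\R^r\times\R$. From $(\ell,y)$ we recover $s=\ell+y$, and then $\lambda$ from $y=\lambda\,dF(s)$, both smoothly. As $\lambda$ is bounded, \eqref{eq:Q} is a proper embedding. It is Lagrangian because
$$
\textstyle\sum dy_\a\wedge d\ell_\a=\sum dy_\a\wedge ds_\a=d(\lambda\,dF)=d\lambda\wedge dF
$$
vanishes when $(F,\lambda)$ is constrained to a curve.

(1) If $y_\a>0$, then $\lambda>0$ and $s_\a>-1$, so $\ell_\a\geq s_\a-\chi'(s_\a)\geq-1$. If $s_\a\leq0$, then clearly $\ell_\a\leq 0$. If $s_\a>0$, then $F>\delta$, so $\lambda=1$ and $\ell_\a\leq0$ by \eqref{eq:chi}.

(2) By \eqref{eq:chi}, $\ell_\a<-1$ is equivalent to $s_\a<-1$. There $F$ does not depend on $s_\a$, and $\ell_\a=s_\a$.

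(3) If $\ell_\a>0$, then $y_\a=0$ by (1). So $s_\a>0$ and $\chi'(s_\a)>0$, which forces $\lambda=0$. Conversely, if some $\ell_\a>0$ then $F(\ell)>\delta$, so $(\ell,0)\in Q_r$.

(4) The condition $y_\a>1$ forces $s_\a>1$, hence $F>\delta$ and $\lambda=1$. Conversely, any $s$ with $s_\a>1$ is allowed for $\lambda=1$, and gives $(\ell_\a,y_\a)=(0,s_\a)$.

(5) As in (2), $\ell_\a>-2$ is equivalent to $s_\a>-2$. Write $s_\a=-2+\tau u_\a$, where $\tau>0$ and $u$ lies in the open simplex $\Delta=\{u_\a>0,\ \sum u_\a=1\}$. For fixed $u$, the function $F$ first vanishes and then increases to infinity with positive derivative in $\tau$. So $(u,F,\lambda)$ identifies $Q_r\cap\{\text{all }\ell_\a>-2\}$ with $\Delta\times\Gamma$.

On $\Delta\times\Gamma_0$ we have $F\leq\delta$, so all $s_\a\leq0$, and the conditions $\ell_\a<2$ and $y_\a\leq3$ hold automatically. On the ray $\lambda=0$ these conditions say that all $s_\a<2$, and on the ray $\lambda=1$ they say that all $s_\a\leq3$. Both are upper bounds on $\tau$. So $Q_r^\square$ meets each line $\{u\}\times\Gamma$ in an interval containing $\Gamma_0$. Hence it deformation retracts onto $\Delta\times\Gamma_0$.
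\end{proof}

\subsection{The Lagrangian of a formula}
Let $\Phi$ be a bounded generic formula on $\R^n$, and abbreviate $U=U(\Phi)$. After a dilation, we may assume that thresholds with the same coordinate are at least $5$ apart. Use coordinates $(x,\eta)$ on $T^*\R^n$. To the literal $\ell_\a=\eps_\a(x_i-a_\a)$ associate the function
$$
y_\a=\eps_\a\eta_i\ \text{ where }|\ell_\a|<2,\qquad\qquad y_\a=0\ \text{ elsewhere}.
$$
Where $|\ell_\a|<2$, the pair $(\ell_\a,y_\a)$ is a system of Darboux coordinates on the $i$-th plane.

\begin{de}
Let $P=P(\Phi)$ be the set of $(x,\eta)\in T^*\R^n$ such that:
\begin{enumerate}
\item[(a)] $(\ell_\a,y_\a)_{\a\in C}\in Q_{|C|}$ for every clause $C$;
\item[(b)] $y_\a\leq3$ for every $\a$;
\item[(c)] $\eta_i=0$, unless $|\ell_\a(x)|<2$ for some $\a$ with coordinate $i$.
\end{enumerate}
\end{de}

\begin{prop}\label{prop:P}
The set $P$ is a compact Lagrangian submanifold with corners, with the following properties.
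\begin{enumerate}
\item In $\{|\eta_i|>1\}$, it is locally the product of a vertical segment $\{a_\a\}\times\eps_\a(1,3]$ in the $i$-th plane with a Lagrangian in the other planes. The boundary of $P$ is the locus where some $|\eta_i|=3$.
\item For each $i$, there is a point of $P$ with $|\eta_i|=3$.
\item Over $U$, it is the zero section. The inclusion $U\subset P$ is a homotopy equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
Call an open interval in the $x_i$-axis \textbf{admissible} in two cases: if it equals $(a_\a-2,a_\a+2)$ for some $\a$ with coordinate $i$, or if it is disjoint from $[a_\a-1,a_\a+1]$ for all such $\a$. Products $O$ of admissible intervals cover $\R^n$, and a non-empty intersection of two such products is again one.

Fix such an $O$. Call $\a$ \textbf{active} if the interval for its coordinate is $(a_\a-2,a_\a+2)$. By genericity, the active literals have distinct coordinates. Every inactive literal satisfies either $\ell_\a>1$ or $\ell_\a<-1$ throughout $O$, so it has $y_\a=0$ on $P\cap T^*O$ by Lemma~\ref{lm:model}(1). With (c), this gives $\eta_i=0$ for every coordinate without an active literal.

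Call a clause \textbf{settled} if it contains an inactive literal which is positive on $O$. For a settled clause, Lemma~\ref{lm:model}(3) shows that (a) just says that all its $y_\a$ vanish. For an unsettled clause $C$ with $r_C$ active literals, Lemma~\ref{lm:model}(2) shows that (a) says that its active variables lie in $Q_{r_C}$. Let $O'$ be the product of the intervals for those coordinates which do not carry an active literal of an unsettled clause. Then
\begin{equation}\label{eq:local}
\begin{aligned}
P\cap T^*O&=O'\times\prod_{C\text{ unsettled}}Q^\square_{r_C},\\
U\cap O&=O'\times\prod_{C\text{ unsettled}}\{\ell\in(-2,2)^{r_C}:\text{ some }\ell_\a>0\},
\end{aligned}
\end{equation}
where $O'$ is viewed as a zero section. By Lemma~\ref{lm:model}, it follows that $P$ is a closed subset and a Lagrangian submanifold with corners, and that (1) holds.

The two sets in \eqref{eq:local} are both empty if some $r_C=0$. Otherwise both are contractible: the first by Lemma~\ref{lm:model}(5), and the second because its factors are star-shaped. The first statement of (3) follows from Lemma~\ref{lm:model}(3) and (c). The inclusion $U\subset P$ is a weak homotopy equivalence over every member of an open cover which is closed under intersections. So it is a weak homotopy equivalence \cite[Cor.\,4K.2]{Ha02}, which proves (3).

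Suppose a point of $P$ had $x_i>\max a_\a+1$ or $x_i<\min a_\a-1$. It would lie over some $O$ with unbounded $i$-th interval, and $U\cap O$ would be non-empty and unbounded by \eqref{eq:local}. This is impossible. Since also $|\eta_i|\leq3$, the set $P$ is compact.

For (2), the threshold hyperplanes cut $\R^n$ into chambers, and $U$ contains one of them. Start at its centre and move in the $i$-th direction until first leaving $U$, at a threshold $a_\a$. This point lies in some $O$ for which only $\a$ is active. The clause of $\a$ is unsettled and all other clauses are settled. So $P\cap T^*O=O'\times Q_1^\square$, and this contains points with $y_\a=3$.
\end{proof}

\begin{de}
Fix a large $R$ and let $B=[-R,R]\times[-2,2]$. The $i$-th \textbf{comb} $\TT_i\subset T^*\R$ is the union of $B$ with the \textbf{teeth} $\{a_\a\}\times\eps_\a[0,3]$, for all $\a$ with coordinate $i$. Its \textbf{tips} are the points $(a_\a,3\eps_\a)$.
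\end{de}

By Proposition~\ref{prop:P}(1), we have $P\subset\TT_1\times\cdots\times\TT_n$.

\section{Matching cycles in the Higgs branches $(M_{k,m})^n$}\label{sec:Higgs}

\subsection{The quiver varieties $M_{k,m}$}
Give $V=(\C^m\oplus\C^m)^{k+1}$ the coordinates $(z_j,w_j)$, for $0\leq j\leq k$, and the holomorphic symplectic form $\om_\C=d(\sum z_j\cdot dw_j)$. The dot is the complex bilinear product. The torus
$$
\textstyle T=\{t\in U(1)^{k+1}:\prod t_j=1\}\cong U(1)^k
$$
acts by $(z_j,w_j)\mapsto(t_jz_j,t_j^{-1}w_j)$. Fix real numbers $c_0<\cdots<c_k$, called the \textbf{centres}, and put
$$
\mu_j=c_j+\tfrac12(|z_j|^2-|w_j|^2),\qquad \nu_j=z_j\cdot w_j.
$$
Then $Z=\{\mu_0=\cdots=\mu_k,\ \nu_0=\cdots=\nu_k\}$ is a level set of the hyperk\"ahler moment map. At a point of $Z$, at most one pair $(z_j,w_j)$ vanishes, because the centres are distinct. So $T$ acts freely on $Z$, and we define
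$$
M_{k,m}=Z/T.
$$
This is the toric quiver variety described in the overview \cite{BD00,HS02}. The form $\om_J=\mathrm{Re}\,\om_\C$ descends from $Z$, as do the common values $\mu$ of the $\mu_j$ and $\nu$ of the $\nu_j$.

\begin{lm}\label{lm:polar}
For $u=a+\sqrt{-1}\,b\in\C$ and a unit vector $\xi\in\C^m$, put $(z,w)=(a\xi,b\bar\xi)$. Then $z\cdot w$ is real, and
$$
\tfrac12(|z|^2-|w|^2)+\sqrt{-1}\,z\cdot w=\tfrac12u^2,\qquad\qquad \mathrm{Re}(z\cdot dw)=a\,db.
$$
\end{lm}

\begin{proof}
We have $|z|^2-|w|^2=a^2-b^2$ and $z\cdot w=ab$. Also $z\cdot dw=a\,db+ab\;\xi\cdot d\bar\xi$, and $\xi\cdot d\bar\xi$ is imaginary because $|\xi|=1$.
\end{proof}

Under the substitution $\zeta=c_j+\frac12u^2$, the form $da\wedge db$ becomes the $j$-th term of the area form
\begin{equation}\label{eq:sigma}
\sigma=\sum_{j=0}^k\frac{d\,\mathrm{Re}\,\zeta\wedge d\,\mathrm{Im}\,\zeta}{2|\zeta-c_j|}\qquad\text{on }\C\setminus\{c_0,\ldots,c_k\}.
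\end{equation}

\subsection{Placing the combs}
From now on, assume that $\Phi$ has width at most $k+1$.

\begin{de}
A \textbf{placement} consists of continuous injections $\psi_i:\TT_i\to\C$, for $1\leq i\leq n$, such that:
\begin{enumerate}
\item $\psi_i$ restricts to a smooth embedding of $B$ and of each tooth, and is affine near each tip;
\item the points that $\psi_i$ maps to centres are exactly the tips;
\item $\psi_i^*\sigma=\kappa\,dx_i\wedge d\eta_i$ on $B$, for a constant $\kappa>0$ independent of $i$.
\end{enumerate}
\end{de}

\begin{lm}\label{lm:place}
Let $D_i\subset\C$ be a convex open set containing at least as many centres as $\TT_i$ has teeth. Then there is a placement with $\psi_i(\TT_i)\subset D_i$ for all $i$.
\end{lm}

\begin{proof}
Choose a Darboux chart for $\sigma$ in each $D_i$, away from the centres. For small $\kappa$, scaling by $\sqrt\kappa$ embeds a rectangle slightly larger than $B$ in each chart, and this achieves (3). The teeth reach the boundary of the larger rectangle at distinct points. Continue them one at a time, as disjoint smooth arcs outside that rectangle, to distinct centres. We can avoid the other centres and finish with straight segments. This is possible because an arc from the rectangle to a point outside it does not disconnect the remaining region of $D_i$.
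\end{proof}

Fix a placement, and write
$$
2(\psi_i-c_j)=\rho_{ij}\,e^{2\sqrt{-1}\,\theta_{ij}},\qquad \rho_{ij}\geq0.
$$
We can choose the real functions $\theta_{ij}$ to be continuous on $\TT_i$. Indeed, the comb without its tips is simply connected, and the argument of $\psi_i-c_j$ is constant near the tip mapping to $c_j$, if there is one.

We view $\psi_i,\rho_{ij},\theta_{ij}$ as functions on $P$. Near any point of $P$, the projection to the $i$-th plane takes values either in $B$ or in a single tooth, by Proposition~\ref{prop:P}(1). So these functions are smooth, and
$$
\Psi=(\psi_1,\ldots,\psi_n):P\to\C^n
$$
is a smooth embedding. Near a zero of $\rho_{ij}$, that function is a positive constant multiple of $3-|\eta_i|$. So the $\rho_{ij}$ which vanish at a point of $P$ are precisely the boundary coordinates of a corner chart at that point. In particular, all $\rho_{ij}$ are positive exactly on the interior $P^\circ$. Along a tooth, both $\psi_i^*\sigma$ and $dx_i\wedge d\eta_i$ vanish. Hence
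\begin{equation}\label{eq:lag}
\textstyle\sum_i\psi_i^*\sigma=\kappa\sum_i dx_i\wedge d\eta_i=0\qquad\text{on }P^\circ.
\end{equation}

\subsection{The matching cycle}
Let $Y=(M_{k,m})^n=Z^n/T^n$, and let $N=n(k+1)$ be the number of pairs $(i,j)$. Define
\begin{equation}\label{eq:Ltilde}
\widetilde L=\{(p,v)\in P\times(\C^m)^N:\ |v_{ij}|^2=\rho_{ij}(p)\text{ for all }i,j\}.
\end{equation}
The group $T^n$ acts by scalar multiplication on the vectors $v_{ij}$. Define the equivariant map $\iota:\widetilde L\to V^n$ by
\begin{equation}\label{eq:iota}
z_{ij}=\cos\theta_{ij}(p)\;v_{ij},\qquad w_{ij}=\sin\theta_{ij}(p)\;\bar v_{ij}.
\end{equation}

\begin{prop}\label{prop:L}
The space $\widetilde L$ is a closed manifold, and $\iota$ embeds it in $Z^n$. The \textbf{matching cycle}
$$
L=\iota(\widetilde L)/T^n\subset(Y,\om_J)
$$
is a closed Lagrangian submanifold.
\end{prop}

\begin{proof}
Given $p\in P$, let $S$ be the set of $(i,j)$ with $\rho_{ij}(p)=0$. Take a corner chart at $p$ consisting of the $\rho_{ij}\geq0$ for $(i,j)\in S$, and of $n-|S|$ further coordinates $x'$. Over this chart, $\widetilde L$ is parametrised by $x'$, by the small vectors $v_{ij}$ for $(i,j)\in S$, and by the unit vectors $v_{ij}/|v_{ij}|$ for $(i,j)\notin S$. So $\widetilde L$ is a compact smooth manifold without boundary, of dimension $n+N(2m-1)$.

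Formula \eqref{eq:iota} is that of Lemma~\ref{lm:polar}, with $u=\sqrt{\rho_{ij}}\,e^{\sqrt{-1}\,\theta_{ij}}$ and $v_{ij}=\sqrt{\rho_{ij}}\,\xi$. So on the image of $\iota$ the function $\nu_{ij}$ is real, and
\begin{equation}\label{eq:moment}
\mu_{ij}+\sqrt{-1}\,\nu_{ij}=\psi_i(p).
\end{equation}
This is independent of $j$, so $\iota$ maps to $Z^n$. By \eqref{eq:moment}, $\Psi(p)$ is a smooth function of $\iota(p,v)$. Since $\Psi$ is an embedding and $v_{ij}=\cos\theta_{ij}\,z_{ij}+\sin\theta_{ij}\,\bar w_{ij}$, the map $\iota$ is an injective immersion.

As $T^n$ acts freely on $Z^n$, the quotient $L$ is a closed submanifold of $Y$ of dimension
$$
n+N(2m-1)-nk=n\,(2m(k+1)-2k)=\dim_\C Y.
$$
On the dense open subset of $\widetilde L$ lying over $P^\circ$, Lemma~\ref{lm:polar} and \eqref{eq:sigma} give $\iota^*\om_J=\sum_i\psi_i^*\sigma$. This vanishes by \eqref{eq:lag}, so $L$ is Lagrangian.
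\end{proof}

\section{The topology of the matching cycles}

In this section $U=U(\Phi)$ is connected. The projection $\widetilde L\to P$ has the section $p\mapsto(p,\sqrt{\rho_{ij}(p)}\,e_1)$. These maps induce a projection $\pi:L\to P$ and a continuous section $\varsigma:P\to L$, which is smooth over $P^\circ$.

\subsection{The homotopy type}

\begin{prop}\label{prop:homotopy}
The manifold $L$ is connected and spin, and $\pi$ is an isomorphism on $\pi_1$. Together with the classifying map of the principal bundle $\widetilde L\to L$, the map $\pi$ defines a $(2m-1)$-connected map
$$
L\to P\times BT^n=P\times(\CP^\infty)^{nk}.
$$
\end{prop}

\begin{proof}
The part of $\widetilde L$ over $P^\circ$ is $P^\circ\times(S^{2m-1})^N$. Its complement is the union of the submanifolds $\{v_{ij}=0\}$, which have codimension $2m$. By general position, the inclusion of that part in $\widetilde L$ is $(2m-1)$-connected. Since $P^\circ\simeq P$, the map $\widetilde L\to P$ is bijective on $\pi_s$ for $s\leq2m-2$. It is surjective on all $\pi_s$ because it has a section. In particular, $\widetilde L$ and $L$ are connected. Comparing the homotopy fibre sequences
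$$
\widetilde L\to L\to BT^n\qquad\text{and}\qquad P\to P\times BT^n\to BT^n
$$
gives the last claim. For $m\geq2$, this includes the claim about $\pi_1$.

For $m=1$, we have $\pi^{-1}(P^\circ)=P^\circ\times(S^1)^n$, where the $i$-th circle coordinate is $\arg\prod_jv_{ij}$. The complement has codimension two, so $\pi_1(L)$ is generated by $\varsigma_*\pi_1(P)$ and these $n$ circles. By Proposition~\ref{prop:P}(2), for each $i$ some $\rho_{ij}$ has a zero. The $i$-th circle is traced by rotating $v_{ij}$, so it shrinks to a point as $p$ moves along a path to that zero. Thus $\varsigma_*$ is surjective, and it is inverse to $\pi_*$.

Finally, $P$ is parallelisable, because its open subset $U\subset\R^n$ is, and $U\subset P$ is a homotopy equivalence. Enlarge $P$ to an open manifold $\widehat P$ by slightly prolonging the teeth, and extend the $\rho_{ij}$ so that they are affine near their zeros. Then \eqref{eq:Ltilde} presents $\widetilde L$ as a regular level set of a $T^n$-invariant map $\widehat P\times\C^{mN}\to\R^N$. So $TL$ is stably isomorphic to the bundle $\widetilde L\times_{T^n}\C^{mN}$. As $T^n$ acts through $SU(mN)$, this bundle is spin.
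\end{proof}

\subsection{Exactness and the Maslov class}
Let $P_0=(-R,R)^n$, viewed in the zero section of $T^*\R^n$. It lies in $B^n$ and contains $U$. Using $P_0$ instead of $P$ in \eqref{eq:Ltilde} and \eqref{eq:iota} gives, by the same proof, a non-compact Lagrangian $L_0\subset Y$. It has a projection $L_0\to P_0$ with a section $\varsigma$. By Proposition~\ref{prop:P}(3), $L$ and $L_0$ have the same open subset lying over $U$, and the two sections agree on $U$.

\begin{prop}\label{prop:exact}
Every loop in $L$ bounds a disc in $L\cup L_0$ of zero symplectic area and zero Maslov index.
\end{prop}

\begin{proof}
By Propositions~\ref{prop:P}(3) and~\ref{prop:homotopy}, the loop is homotopic in $L$ to a loop in $\varsigma(U)$. That loop contracts in $\varsigma(P_0)\subset L_0$. The two homotopies, taken smooth, form a disc. Its area is zero because both pieces lie in Lagrangians. The tangent planes of $L$ and $L_0$ agree along the common loop, so they extend the boundary Lagrangian subbundle over the whole disc. Hence the Maslov index is zero.
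\end{proof}

\begin{cor}\label{cor:exact}
Suppose a neighbourhood of $L\cup L_0$ embeds symplectically as an open subset of a CSR $(Y',\om_J)$, for example $Y'=Y$. Then $L\subset Y'$ is exact and has Maslov class zero.
\end{cor}

\begin{proof}
By Stokes' theorem and Proposition~\ref{prop:exact}, any primitive of $\om_J$ has zero integral over every loop in $L$. A CSR has $c_1=0$, and the Maslov class evaluated on a loop is the Maslov index of any disc that it bounds.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:precise}]
The complex $K$ is homotopy equivalent to a finite simplicial complex of dimension at most $\dim K$. By a theorem of Stallings, with a published proof by Dranishnikov--Repov\v{s} \cite{DR93}, a compact polyhedron of dimension $e\geq1$ is homotopy equivalent to a compact polyhedron in $\R^{2e}$. So Proposition~\ref{prop:digitise} gives a bounded generic formula in $\max(1,2\dim K)$ variables with $U\simeq K$. Let $k_0+1\geq 2$ be its width. Proposition~\ref{prop:five} gives a second such formula, of width at most $5$, in some number $n_0$ of variables.

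To either formula we can add a new variable $x$, with the two clauses ``$x>0$'' and ``$x<1$''. This multiplies $U$ by an interval and does not increase the width. So, in both cases of Theorem~\ref{thm:precise}, there is a bounded generic formula on $\R^n$ of width at most $k+1$ with $U\simeq K$.

By Proposition~\ref{prop:P}(3), $P\simeq K$. The matching cycle $L\subset(M_{k,m})^n$ has the required properties by Propositions~\ref{prop:L} and~\ref{prop:homotopy} and Corollary~\ref{cor:exact}. The section $\varsigma$ gives the right homotopy inverse. For Theorem~\ref{thm:main}, choose $m$ with $2m-1\geq d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
Let $K$ be a finite connected $2$-dimensional complex with the given fundamental group, and take $m=1$. Parts (1) and (2) are the two cases of Theorem~\ref{thm:precise}.

For (3), use the formula on $\R^4$ of width $k_0+1$, and let $k+1\geq4(k_0+1)$. In Lemma~\ref{lm:place}, take $D_1,\ldots,D_4$ to be disjoint vertical strips, each containing at least $k_0+1$ centres. The open sets
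$$
W_i=\{\mu+\sqrt{-1}\,\mathrm{Re}\,\nu\in D_i\}\subset M_{k,1}
$$
are pairwise disjoint, and $L\cup L_0\subset W_1\times\cdots\times W_4$ by \eqref{eq:moment}. Forgetting the order of the four points embeds this product as an open subset of $\Hilb^4(M_{k,1})$, and preserves $\om_\C$ \cite{Be83}. Now apply Corollary~\ref{cor:exact}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
The map $(\mu,\nu):M_{4,1}\to\R\times\C$ is proper. The preimage of $[c_0,c_4]\times\{0\}$ is the core, which is an $A_4$-chain for $\om_J$. By the plumbing version of Weinstein's neighbourhood theorem, some neighbourhood $W$ of the core embeds symplectically in $X$. In Lemma~\ref{lm:place}, take all $D_i$ to be a thin convex neighbourhood of $[c_0,c_4]$. By \eqref{eq:moment} and properness, the Lagrangian of Corollary~\ref{cor:groups}(1) then satisfies $L\cup L_0\subset W^n\subset X^n$. Proposition~\ref{prop:exact} supplies the discs.
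\end{proof}

\end{document}
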